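# Products of Menger-bounded groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in the Miller model every Menger-bounded (o-bounded) topological group is Scheepers-bounded, and the product of any two Menger-bounded groups is Menger-bounded. No commutativity or metrizability is assumed. Thus Tkachenko's product problem, and the corresponding problem for squares, are independent of ZFC. We deduce in ZFC that every analytic metrizable Menger-bounded group is a subgroup of a σ-compact group. For abelian groups, $\mathfrak u<\mathfrak g$ suffices for the product theorem, and it is consistent that Menger-boundedness is preserved by finite powers but not by products.

## 1. Introduction

A topological group $G$ is *Menger-bounded*, or *o-bounded*, if for every sequence $(U_n)$ of neighborhoods of the identity there are finite sets $E_n\subseteq G$ with $G=\bigcup_nE_nU_n$. We use three strengthenings. The group is

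- *Scheepers-bounded* if the $E_n$ can be chosen so that every finite subset of $G$ lies in a single $E_nU_n$;
- *Rothberger-bounded* if the $E_n$ can be chosen to be singletons;
- *$\mathcal U$-bounded*, for a nonprincipal ultrafilter $\mathcal U$ on $\omega$, if the $E_n$ can be chosen so that $\{n:g\in E_nU_n\}\in\mathcal U$ for all $g\in G$.

Clearly $\mathcal U$-bounded groups are Scheepers-bounded, and for fixed $\mathcal U$ they are closed under finite products. A group is Scheepers-bounded if and only if all its finite powers are Menger-bounded [1]. For cardinal characteristics see [6].

### Previous results

Tkachenko [18, Problem 3.2] and Hernández [10, Problem 5.2] asked whether the product of two Menger-bounded groups is Menger-bounded. Machura and Tsaban [15, Problem 7.8] asked whether every Menger-bounded, or at least every Rothberger-bounded, subgroup of $\mathbb Z^\omega$ is Scheepers-bounded.

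Counterexamples are known under additional axioms. For products they were given by Krawczyk and Michalewski and by Tsaban (see [19]). Banakh, Nickolas and Sanchis [2] obtained them in $\mathbb R^\omega$ whenever Near Coherence of Filters (NCF) fails. Machura, Shelah and Tsaban [14] constructed, from a fragment of CH, a Menger-bounded subgroup of $\mathbb Z^\omega$ whose square is not Menger-bounded. Mildenberger [16] weakened the hypothesis to $\mathfrak r\ge\mathfrak d$.

The known positive results need more than Menger-boundedness.

- Banakh and Zdomskyy [4], and independently Mildenberger and Shelah, proved that consistently every group with Menger-bounded *square* is Scheepers-bounded (see [14, §1]).
- He, Tsaban and Zhang [9] proved that productivity of *Scheepers-bounded* subgroups of $\mathbb Z^\omega$ is equivalent to NCF.
- Zdomskyy [20] proved that in the Miller model the Menger *covering property* is productive for metrizable spaces. Menger-bounded groups need not have that property [15, Theorem 8.2].

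Whether Menger-boundedness can consistently be preserved by products, or even by squares, remained open, already for subgroups of $\mathbb Z^\omega$; see [14, §1], [3, §1] and [9]. (Example 2.12 of [11] is sometimes quoted as an unconditional counterexample. The later papers just cited treat the question as open, and Theorem A shows that there is no ZFC counterexample.)

### New results

A set $K\subseteq G$ is *left totally bounded* if every neighborhood of the identity has finitely many left translates covering $K$.

**Theorem A.** *The following hold in the Miller model.*

1. *There is an ultrafilter $\mathcal U$ such that every Menger-bounded topological group is $\mathcal U$-bounded.*
2. *Every Menger-bounded group is Scheepers-bounded, and every finite product of Menger-bounded groups is Menger-bounded.*
3. *A separable metrizable group is Menger-bounded if and only if it is a union of $\aleph_1$ left totally bounded sets.*

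The Menger Conjecture for groups says that every metrizable Menger-bounded group is a subgroup of a σ-compact group. It is false in general [15]. The proof of Theorem A gives it for analytic groups. This was known for abelian groups and, more generally, for balanced groups (see [4] and [14, §1]). A group is *balanced*, or SIN, if its identity has a base of conjugation-invariant neighborhoods.

**Theorem B (ZFC).** *Every analytic metrizable Menger-bounded group is a subgroup of a σ-compact group.*

For balanced groups, cardinal inequalities can replace the Miller model. Part (1) below answers, for these groups, the question about $\mathfrak u<\mathfrak g$ raised in [3].

**Theorem C.**

1. *If $\mathfrak u<\mathfrak g$, every finite product of balanced Menger-bounded groups is Scheepers-bounded.*
2. *If $\mathfrak u<\mathfrak s$, every balanced Menger-bounded group is Scheepers-bounded.*
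3. *It is consistent that the class of abelian Menger-bounded groups is closed under finite powers but not under finite products.*

**Theorem D.** *If $\operatorname{cov}(\mathcal M)=\mathfrak d$, then for each $k\ge1$ there is $G\le\mathbb Z^\omega$ such that $G^k$ is Rothberger-bounded and $G^{k+1}$ is not Menger-bounded.*

Together with the earlier counterexamples, Theorems A and D show that the product problem, the square problem, and both parts of the Machura–Tsaban problem are independent of ZFC. We do not decide whether NCF alone implies productivity.

The main obstacle is cancellation: $xg$ can be small at a scale where both $x$ and $g$ are large. But then $g$ is close to one of the points $x^{-1}a$, where $a$ ranges over a finite set independent of $x$ and $g$. So $x$ supplies a short list of guesses for the size of $g$. In the Miller model we can choose $x$ so that all its large guesses are wrong.

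**Notation.** Intervals are intervals of integers. Let $\mathcal I$ be the set of nondecreasing $f\in\omega^\omega$ with $f(n)\ge n$ for all $n$. "Bounded" refers to eventual domination $\le^*$. For infinite $Z\subseteq\omega$ and $h\in\mathcal I$, put
$$Z[h]=\bigcup_{t\in Z}[t,h(t)],\qquad b_Z(n)=\min\{t\in Z:t\ge n\}.$$

## 2. Length functions

A *frame* in a group $G$ is a sequence $(F_n,V_n)_{n\in\omega}$ of pairs of symmetric sets containing the identity, with each $F_n$ finite, such that for all $n$
$$F_nF_n\subseteq F_{n+1},\quad V_{n+1}V_{n+1}\subseteq V_n,\quad V_{n+1}F_n\subseteq F_nV_n,\quad G=\bigcup_pF_pV_n .$$
Given a frame, define $\ell_g\in\mathcal I$ by
$$\ell_g(n)=\min\{p\ge n:g\in F_pV_n\}.$$
We have
$$\ell_{xy}(n)\le \ell_x\bigl(\ell_y(n+1)+1\bigr)+1, \tag{L1}$$
$$y\in xV_{n+1}\ \Longrightarrow\ \ell_y(n)\le\ell_x(n+1)\ \text{ and }\ \ell_x(n)\le\ell_y(n+1). \tag{L2}$$
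For (L1), let $p=\ell_y(n+1)$ and $q=\ell_x(p+1)$. Then $q>p>n$, and
$$xy\in F_qV_{p+1}F_pV_{n+1}\subseteq F_qF_pV_pV_{n+1}\subseteq F_{q+1}V_n.$$
Statement (L2) holds because $V_{n+1}$ is symmetric and $V_{n+1}V_{n+1}\subseteq V_n$.

A topological group is *$\omega$-narrow* if countably many left translates of any neighborhood of the identity cover it. Separable groups and Menger-bounded groups are $\omega$-narrow.

**Lemma 1.** *Let $G$ be $\omega$-narrow and let $(U_n)$ be neighborhoods of the identity. There is a frame with $V_n$ open and $V_n\subseteq U_n$. If $G$ is balanced, the $V_n$ can be taken conjugation-invariant. If $G$ is Menger-bounded, there is $f\in\mathcal I$ such that*
$$\forall g\in G\ \exists^\infty n\quad \ell_g(n)\le f(n). \tag{M}$$

*Proof.* Start with a symmetric open neighborhood $V_0\subseteq U_0$. Given $V_n$, choose points $d_{n,j}$ with $G=\bigcup_jd_{n,j}V_n$. Let $F_n$ be a finite symmetric set containing the identity, all $d_{i,j}$ with $i,j\le n$, and $F_{n-1}F_{n-1}$ if $n>0$. Then choose a symmetric open neighborhood $V_{n+1}\subseteq U_{n+1}$ with $V_{n+1}V_{n+1}\subseteq V_n$ and $a^{-1}V_{n+1}a\subseteq V_n$ for all $a\in F_n$. In the balanced case, use invariant neighborhoods throughout.

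If $G$ is Menger-bounded, apply the definition to every tail of $(V_{n+1})_n$, and unite the finitely many sets selected for each $n$. This gives finite sets $E_n$ such that every $g$ lies in $E_nV_{n+1}$ for infinitely many $n$. Choose $f\in\mathcal I$ with $E_n\subseteq F_{f(n)}V_{n+1}$. ∎

## 3. Small families of functions

In this section assume $\mathfrak u<\mathfrak d$. This follows from either $\mathfrak u<\mathfrak g$ or $\mathfrak u<\mathfrak s$. Fix a nonprincipal ultrafilter $\mathcal U$ with a base $\mathcal B$ of size $\mathfrak u$. Call a subset of $\mathcal I$ *small* if it is a union of at most $\mathfrak u$ bounded sets, and *large* otherwise.

For infinite $Y\subseteq\omega$, the *$Y$-intervals* are the intervals $[y,y')$ between consecutive elements of $Y\cup\{0\}$. Let $A^Y$ be the union of the $Y$-intervals meeting $A$. For $B\in\mathcal B$, let $b_{Y,B}(n)$ be the maximum of the first $Y$-interval that lies in $[n,\infty)$ and meets $B$.

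**Lemma 2.**

1. *If $\mathcal F$ is small, there is $b\in\mathcal I$ with $\{n:\lambda(n)\le b(n)\}\in\mathcal U$ for all $\lambda\in\mathcal F$.*
2. *Let $\lambda,b\in\mathcal I$. If $\operatorname{ran}\lambda$ meets $[n,b(n)]$ for almost all $n$, then $\lambda\le^*b^\sharp$. Here $b^\sharp(n)=c^n(n)$, where $c^n$ is the $n$-th iterate of $c(i)=b(i+1)$.*
3. *If $A^Y\in\mathcal U$, there is $B\in\mathcal B$ such that $A$ meets $[n,b_{Y,B}(n)]$ for all $n$.*
4. *If $A\not\subseteq^*Y[b_B]$ for every $B\in\mathcal B$, then $A^Y\in\mathcal U$.*

*Proof.* (1) Choose $f_\xi\in\mathcal I$, $\xi<\mathfrak u$, such that every member of $\mathcal F$ is eventually below some $f_\xi$. The functions $f_\xi\circ b_B$ do not form a dominating family, so some $b\in\mathcal I$ exceeds each of them infinitely often. If $b(n)>f_\xi(b_B(n))$, then $b(i)>f_\xi(i)$ at $i=b_B(n)\in B$. Hence $\{i:f_\xi(i)<b(i)\}$ meets every $B\in\mathcal B$, and so belongs to $\mathcal U$.

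(2) For all large $i$, the range meets $[\lambda(i)+1,c(\lambda(i))]$, so $\lambda(i+1)\le c(\lambda(i))$. Now iterate.

(3) Take $B\subseteq A^Y$.

(4) Given $B$, take $a\in A\setminus Y[b_B]$ with $a\ge\min Y$. Let $y$ be the largest element of $Y$ with $y\le a$. Then $y\le b_B(y)<a$, so $b_B(y)\in A^Y\cap B$. Thus $A^Y$ meets every member of $\mathcal B$. ∎

The next lemma is a form of the semifilter trichotomy of Blass and Laflamme [7, 12]. We include their argument.

**Lemma 3.** *Assume $\mathfrak u<\mathfrak g$. For every family $\mathcal A$ of infinite subsets of $\omega$, one of the following holds.*

(i) *There is an infinite $Y$ with $A^Y\in\mathcal U$ for all $A\in\mathcal A$.*

(ii) *There is $h\in\mathcal I$ such that for every infinite $Z$ some $A\in\mathcal A$ satisfies $A\subseteq^*Z[h]$.*

*Proof.* Suppose (ii) fails. For $B\in\mathcal B$, let $\mathcal G_B$ consist of the infinite sets $Y$ such that no member of $\mathcal A$ is almost contained in $Y[b_B]$. This family is closed under infinite almost subsets.

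Given a partition of $\omega$ into finite intervals, let $I_t$ be its first interval contained in $[t,\infty)$, and put $h(t)=b_B(\max I_t)$. Take $Z$ witnessing the failure of (ii) for $h$. Then $Y=\bigcup_{t\in Z}I_t$ satisfies $Y[b_B]\subseteq Z[h]$, so $Y\in\mathcal G_B$. Thus $\mathcal G_B$ is groupwise dense.

As $\mathfrak u<\mathfrak g$, there is $Y\in\bigcap_B\mathcal G_B$. Lemma 2(4) gives (i). ∎

## 4. Localization in the Miller model

Miller forcing consists of the nonempty trees of strictly increasing finite sequences of natural numbers in which every node extends to a splitting node, and every splitting node has infinitely many immediate successors. For a tree $q$ and $\sigma\in q$, let $q_\sigma$ be the set of nodes comparable with $\sigma$.

The *Miller model* is obtained by a countable support iteration of this forcing of length $\omega_2$ over a model of CH. Write $W_\alpha$, $\alpha\le\omega_2$, for the intermediate models. We use these standard facts; see [5, §§6.3, 7.3] and [6, §11.9].

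- Cardinals are preserved, and $W_\alpha\models\mathrm{CH}$ for $\alpha<\omega_2$. If $\alpha\le\omega_2$ has uncountable cofinality, every real of $W_\alpha$ lies in some $W_\beta$ with $\beta<\alpha$.
- In $W_{\omega_2}$ we have $\mathfrak u=\aleph_1<\mathfrak g=\mathfrak d=\aleph_2$.
- $W_{\omega_2}$ has the *Laver property* over each $W_\alpha$. That is, if $(P_i)\in W_\alpha$ is a sequence of finite sets and $c\in\prod_iP_i$, there is $(T_i)\in W_\alpha$ with $c(i)\in T_i\subseteq P_i$ and $|T_i|\le2^i$ for all $i$.

**In Sections 4 and 5 we work in $W_{\omega_2}$.**

Call $A\subseteq\omega$ *$\alpha$-thin* if for every $b\in\mathcal I\cap W_\alpha$ there are infinitely many $n$ with $A\cap[n,b(n)]=\emptyset$. The fusion in the next proof follows an idea of Laver [13], used for Miller forcing in [20].

**Lemma 4.** *For every $\alpha<\omega_2$ and $s\in\omega^\omega$ there is $h\in\mathcal I\cap W_\alpha$ such that $\{s(n):s(n)>h(n)\}$ is $\alpha$-thin.*

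*Proof.* For $u$ in the compact metrizable space $(\omega+1)^\omega$ and $p\in\omega$, put
$$u|p=\langle\min\{u(n),p\}:n<p\rangle.$$
For tuples of functions, apply this operation entrywise. If $u_j\to u$, then for each $p$ we have $u_j|p=u|p$ for almost all $j$.

Write $W_{\alpha+1}=W_\alpha[m]$, where $m$ is the Miller real. Apply the Laver property over $W_{\alpha+1}$ to $i\mapsto s|m(i)$. We obtain $(T_i)\in W_\alpha[m]$ such that $T_i$ is a $2^i$-tuple of eventually zero members of $\omega^\omega$, and some entry $v$ of $T_i$ satisfies $v|m(i)=s|m(i)$.

Work in $W_\alpha$, with a name $\dot T$ for this sequence that is forced to be a sequence of tuples of the stated form. We claim that densely many conditions $q$ admit the following data: a $2^{|\tau|}$-tuple $u_\tau$ from $(\omega+1)^\omega$ for each splitting node $\tau$, and a number $\kappa(\sigma)$ for each immediate successor $\sigma=\tau^\frown p$ of a splitting node $\tau$, such that

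- $\max\tau<\kappa(\sigma)\le p$, where $\max\emptyset=0$;
- $\kappa$ is injective on the immediate successors of each $\tau$;
- $q_\sigma$ forces $\dot T_{|\tau|}|\kappa(\sigma)=u_\tau|\kappa(\sigma)$.

To see this, let $\tau$ be the first splitting node of a given condition. Shrink the tree above each immediate successor of $\tau$ so as to decide $\dot T_{|\tau|}$. By compactness, along some infinite sequence of successors the decided values converge to a tuple $u_\tau$. Keep a subsequence sparse enough that its $j$-th member satisfies the requirements with $\kappa=\max\tau+j+1$. Repeat this at the first splitting node above each retained successor, and continue. The fusion is the required $q$.

Fix such a $q$ in the generic filter, with its data in $W_\alpha$. The function $\kappa$ is finite-to-one, because only finitely many increasing sequences have maximum below a given number.

Let $\sigma^*$ be the first splitting node of $q$ extending $\sigma$. Define $h(n)$ as the maximum of $n$ and all *finite* values $u(j)$, where $j\le n$ and $u$ is an entry of some $u_{\sigma^*}$ with $\kappa(\sigma)\le n$. Then $h\in\mathcal I\cap W_\alpha$.

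Let $\tau_0\subset\tau_1\subset\cdots$ be the splitting nodes of $q$ along $m$. Put $\sigma_i=m\restriction(|\tau_i|+1)$ and $\kappa_i=\kappa(\sigma_i)$. Then $\sigma_i^*=\tau_{i+1}$ and $\kappa_i\le m(|\tau_i|)<\kappa_{i+1}$. Moreover, $s|\kappa_i=u|\kappa_i$ for some entry $u$ of $u_{\tau_i}$.

Given $n\ge\kappa_0$, choose $i$ with $\kappa_i\le\max\{n,s(n)\}<\kappa_{i+1}$. Then $s(n)=u(n)$ for some entry $u$ of $u_{\tau_{i+1}}$, so
$$s(n)\le h(\max\{n,\kappa_i\}).$$
If $s(n)>h(n)$, it follows that $n<\kappa_i\le s(n)\le h(\kappa_i)$. Therefore
$$\{s(n):s(n)>h(n)\}\subseteq^*\bigcup_i[\kappa_i,h(\kappa_i)].$$

Finally, let $b\in\mathcal I\cap W_\alpha$. At any splitting node of a condition below $q$, we can pass to a successor with arbitrarily large $\kappa$. By genericity, $\kappa_{i+1}>b(h(\kappa_i)+1)$ for infinitely many $i$. So the displayed union is $\alpha$-thin. ∎

**Proposition 5.** *Let $\{\lambda_x:x\in X\}\subseteq\mathcal I$ be large and let $w\in\omega^\omega$. For $x\in X$ and $n\in\omega$, let $S_x(n)\subseteq\omega$ have at most $w(n)$ elements. Then there is $h\in\mathcal I$ such that for every infinite $Z\subseteq\omega$ there is $x\in X$ satisfying, for almost all $n$,*
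$$\lambda_x(n)\in Z[h]\qquad\text{and}\qquad S_x(n)\subseteq[0,h(n)]\cup Z[h].$$

*Proof.* We may assume $w\ge1$. Consider the ordinals $\alpha<\omega_2$ of cofinality $\omega_1$ such that $w$ and all members of $\mathcal B$ lie in $W_\alpha$. They form a stationary set.

Fix such an $\alpha$. Since $W_\alpha$ has only $\aleph_1$ reals, there is $x_\alpha\in X$ such that no function in $W_\alpha$ eventually dominates $\lambda_{x_\alpha}$. By Lemma 2(2), $\operatorname{ran}\lambda_{x_\alpha}$ is $\alpha$-thin.

List the sets $S_{x_\alpha}(n)$ in consecutive blocks of lengths $w(n)$, padding with zeros, to obtain a sequence $s$. Apply Lemma 4 to $s$, and precompose the resulting function with $n\mapsto w(0)+\dots+w(n)$. This gives $h_\alpha\in\mathcal I\cap W_\alpha$ such that
$$C_\alpha=\bigcup_n\bigl(S_{x_\alpha}(n)\setminus[0,h_\alpha(n)]\bigr)$$
is $\alpha$-thin.

Each $h_\alpha$ appears before stage $\alpha$. By Fodor's lemma and CH in the intermediate models, $h_\alpha$ is the same function $h^*$ for all $\alpha$ in an unbounded set $D\subseteq\omega_2$. For $\alpha\in D$, put $A_\alpha=\operatorname{ran}\lambda_{x_\alpha}\cup C_\alpha$.

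Apply Lemma 3 to $\{A_\alpha:\alpha\in D\}$. Any infinite $Y$ belongs to $W_\alpha$ for some $\alpha\in D$, and then so does every $b_{Y,B}$. By Lemma 2(3), neither $(\operatorname{ran}\lambda_{x_\alpha})^Y$ nor $C_\alpha^Y$ is in $\mathcal U$. Hence their union $A_\alpha^Y$ is not in $\mathcal U$, and (i) fails.

So (ii) holds for some $h$, which we may increase to have $h\ge h^*$. Given $Z$, choose $\alpha\in D$ with $A_\alpha\subseteq^*Z[h]$. The elements contributed to $A_\alpha$ by the index $n$ are all at least $n$, so $x=x_\alpha$ is as required. ∎

## 5. Proof of Theorem A

The following lemma controls cancellation. The function $k$ in it does not depend on $g$.

**Lemma 6.** *Let $G$ be a group with a frame, let $f\in\mathcal I$, and let $\{\lambda_x:x\in G\}\subseteq\mathcal I$ be large, with $\lambda_x\le\ell_x$ for all $x$. There is $k\in\mathcal I$ with the following property.*

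*For every $g\in G$ and infinite $J\subseteq\omega$ there is $x\in G$ such that, for every sufficiently large $n$ with $\ell_{xg}(n)\le f(n)$, some $j\in J$ satisfies:*

(a) $\ell_g(j)\le k(n)$;

(b) $n\le\ell_{g^{-1}}(k(j))$;

(c) *if also $\lambda_x\le\ell_{x^{-1}}$ and $\ell_{(xg)^{-1}}(n)\le f(n)$, then $n\le k(j)$.*

*Proof.* Put $S_x(0)=\emptyset$ and
$$S_x(n)=\{\ell_{x^{-1}a}(n-1):a\in F_{f(n)}\}\qquad(n\ge1).$$
Let $h$ be given by Proposition 5, with $w(n)=|F_{f(n)}|$. Define
$$t_j=f(j+1)+2,\qquad k(j)=h(t_j)+2.$$

Fix $g$ and $J$, and put $N(t)=\ell_{g^{-1}}(h(t)+2)$. Choose an infinite $Z\subseteq\{t_j:j\in J\}$ so sparse that the successor $t^+$ in $Z$ of each $t\in Z$ satisfies
$$t^+>\ell_g\bigl(f(N(t))+1\bigr)+1. \tag{1}$$
Since $h$ is nondecreasing,
$$t\in Z,\quad z\in Z[h],\quad z<t^+\quad\Longrightarrow\quad z\le h(t). \tag{2}$$
Let $x$ be given by Proposition 5 for $Z$, and let $n$ be large with $\ell_{xg}(n)\le f(n)$.

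*Choice of $j$, and proof of (b).* Let $i$ be the largest number with $\ell_{g^{-1}}(i+1)<n$. It tends to infinity with $n$, so we may assume $\lambda_x(i)\in Z[h]$. Choose $j\in J$ with $t=t_j\in Z$ and $\lambda_x(i)\in[t,h(t)]$. By (L1) applied to $x=(xg)g^{-1}$,
$$t_j\le\lambda_x(i)\le\ell_x(i)\le\ell_{xg}(n)+1\le f(n)+1.$$
Thus $f(j+1)<f(n)$, so $j\le n-2$. Also $i\le\lambda_x(i)\le h(t)$. By the maximality of $i$,
$$n\le\ell_{g^{-1}}(i+2)\le N(t)=\ell_{g^{-1}}(k(j)). \tag{3}$$

*Proof of (a).* Choose $a\in F_{f(n)}$ with $xg\in aV_n$. Then $g\in x^{-1}aV_n$. Put $z=\ell_{x^{-1}a}(n-1)\in S_x(n)$. By (L2), (3) and (1),
$$\ell_g(n-2)\le z\le\ell_g(n)<t^+.$$
By the choice of $x$, either $z\le h(n)$ or $z\in Z[h]$. In the second case, (2) gives $z\le h(t_j)\le k(j)$. In both cases $z\le k(n)$. Hence $\ell_g(j)\le\ell_g(n-2)\le k(n)$.

*Proof of (c).* Under the additional hypotheses, apply (L1) to $x^{-1}=g(xg)^{-1}$. Using (3) and (1), we get
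$$\lambda_x(n-1)\le\ell_{x^{-1}}(n-1)\le\ell_g(f(n)+1)+1<t^+.$$
Since $\lambda_x(n-1)\in Z[h]$, (2) gives $n-1\le\lambda_x(n-1)\le h(t)$. So $n\le k(j)$. ∎

**Theorem 7.** *In the Miller model, if a group $G$ with a frame satisfies* (M) *for some $f\in\mathcal I$, then $\{\ell_g:g\in G\}$ is small.*

*Proof.* Suppose the family is large.

*Step 1: comparing $g$ with $g^{-1}$.* Apply Lemma 6 to $f$ and the functions $\ell_x$, obtaining $k$. Given $g$ and an infinite $J$, take the corresponding $x$. By (M), there are arbitrarily large $n$ with $\ell_{xg}(n)\le f(n)$. So (a) and (b) give $j\in J$ with $\ell_g(j)\le k(\ell_{g^{-1}}(k(j)))$. Since $J$ was an arbitrary infinite set,
$$\ell_g\le^*k\circ\ell_{g^{-1}}\circ k\qquad\text{for all }g\in G.$$
Put $\lambda_g=\min\{\ell_g,\ell_{g^{-1}}\}$ and $\mu_g=\max\{\ell_g,\ell_{g^{-1}}\}$, pointwise. Use the last inequality and the trivial one $\ell_g\le k\circ\ell_g\circ k$, for both $g$ and $g^{-1}$. They give
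$$\mu_g\le^*k\circ\lambda_g\circ k. \tag{4}$$
In particular, $\{\lambda_g:g\in G\}$ is large.

*Step 2: a two-sided form of* (M). Put $f'(j)=k(f(k(j+1)))$. Suppose $\ell_g(n)\le f(n)$ with $n$ large, and let $j$ be maximal with $k(j)\le n$. By (4),
$$\mu_g(j)\le k(\ell_g(n))\le k(f(n))\le f'(j).$$
Since $j$ tends to infinity with $n$,
$$\forall g\in G\ \exists^\infty j\quad\mu_g(j)\le f'(j). \tag{5}$$

*Step 3: the contradiction.* Apply Lemma 6 again, now to $f'$ and the functions $\lambda_x$, obtaining $k'$. Given $g$ and an infinite $J$, take the corresponding $x$. By (5), there are arbitrarily large $n$ at which both $\ell_{xg}$ and $\ell_{(xg)^{-1}}$ are at most $f'$. Then (a) and (c) give $j\in J$ with $\ell_g(j)\le k'(k'(j))$.

Again $J$ was arbitrary, so $\ell_g\le^*k'\circ k'$ for every $g$. Thus $\{\ell_g:g\in G\}$ is bounded, a contradiction. ∎

**Proof of Theorem A.** Let $\mathcal U$ be the ultrafilter fixed in Section 3. Let $G$ be Menger-bounded and let $(U_n)$ be neighborhoods of the identity. Take a frame from Lemma 1. By Theorem 7 and Lemma 2(1), there is $b$ such that
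$$\{n:g\in F_{b(n)}U_n\}\in\mathcal U\qquad\text{for all }g\in G.$$
This proves (1), and (2) follows.

For (3), let $G$ be metrizable and Menger-bounded, and take $(U_n)$ to be a base at the identity. Each set $\{g:\ell_g\le b\text{ everywhere}\}$ is then left totally bounded. By Theorem 7, $\aleph_1$ such sets cover $G$.

Conversely, let $G$ be separable and a union of $\aleph_1$ left totally bounded sets. Given $(U_n)$, take a frame from Lemma 1. By (L2), the functions $\ell_g$ are pointwise bounded as $g$ ranges over a left totally bounded set. So $\{\ell_g:g\in G\}$ is small, and Lemma 2(1) gives $b$ with $G=\bigcup_nF_{b(n)}U_n$. ∎

## 6. Proof of Theorem B

Work in ZFC. Let $G$ be analytic, metrizable and Menger-bounded. It is an analytic subgroup of its two-sided completion, which is a Polish group. By Lemma 1, choose a frame whose $V_n$ form an open base at the identity, and $f$ satisfying (M). The map $g\mapsto\ell_g$ is Borel on $G$.

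Force CH and then force with the Miller iteration. Reinterpret the Polish group, $G$, and the relatively open sets $V_n$ from their codes. The assertions that $G$ is a subgroup, that $(F_n,V_n)$ is a frame, and that (M) holds are $\mathbf\Pi^1_2$. By Shoenfield absoluteness they remain true.

In the extension, Theorem 7 and Lemma 2(1) give $b\in\mathcal I$ such that all the sets $\{n:\ell_g(n)\le b(n)\}$ lie in $\mathcal U$. Together with the cofinite sets, they generate a proper analytic filter. This filter has the Baire property. By Talagrand's theorem [17], there is a partition of $\omega$ into finite intervals such that every member of the filter meets almost all of them.

Let $c(n)$ be the maximum of the interval following the one that contains $n$. By monotonicity, $\ell_g\le^*b\circ c$ for every $g\in G$. So the $\mathbf\Sigma^1_2$ statement
$$\exists b'\ \forall g\in G\quad\ell_g\le^*b'$$
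holds in the extension, and hence in the original universe.

There, $G$ is the union of the left totally bounded sets $\{g:\ell_g\le b'+i\text{ everywhere}\}$, $i\in\omega$. A metrizable group that is a countable union of left totally bounded sets is a subgroup of a σ-compact group [15, Theorem 4.2 and Corollary 4.3]. ∎

## 7. Proof of Theorem C

Use the notation of Section 3. Let $G$ be balanced and Menger-bounded, and let $(U_n)$ be neighborhoods of the identity. Take a frame with invariant $V_n\subseteq U_n$, and $f$ satisfying (M). Invariance gives $\ell_{g^{-1}}=\ell_g$. After replacing $f(n)$ by $f(n+2)$, condition (M) holds within each residue class modulo $3$.

For $x\in G$ and $r<3$, put
$$L_x=\max\{\ell_x,f\},\qquad R_x=\bigcup_n\{L_x(n),L_x(n)+1\},$$
$$I_x(n)=[L_x(n-1),L_x(n)+1],\qquad A_{x,r}=\bigcup\{I_x(n):n\ge1,\ n\equiv r\ (\mathrm{mod}\ 3)\}.$$

**Claim 1.** *For all $x,y\in G$ and $r<3$, the set $A_{x,r}\cap A_{y,r}$ is infinite.*

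There are infinitely many $n\equiv r\pmod 3$ with $\ell_{x^{-1}y}(n)\le f(n)$. For each such $n\ge1$,
$$y\in F_{L_x(n)}V_nF_{f(n)}V_n\subseteq F_{L_x(n)+1}V_{n-1}.$$
So $L_y(n-1)\le L_x(n)+1$. The same holds with $x$ and $y$ interchanged. Hence $I_x(n)$ meets $I_y(n)$, at a point that is at least $n-1$.

**Claim 2.** *If an interval meets $A_{x,r}$ and $A_{x,r'}$, where $r\ne r'$, then it meets $R_x$.*

The interval meets $I_x(n)$ and $I_x(n')$ for some $n<n'$. Its minimum is at most $L_x(n)+1$, and its maximum is at least $L_x(n'-1)\ge L_x(n)$. So it contains $L_x(n)$ or $L_x(n)+1$.

**Claim 3.** *Suppose there are an infinite $Y$ and $r\ne r'$ with $A_{x,r}^Y,A_{x,r'}^Y\in\mathcal U$ for all $x\in G$. Then $\{\ell_x:x\in G\}$ is small.*

By Claim 2, $R_x^Y\in\mathcal U$. By Lemma 2(3), there is $B\in\mathcal B$ such that $\operatorname{ran}L_x$ meets $[n,b_{Y,B}(n+1)]$ for all $n$. By Lemma 2(2), $L_x$ is eventually dominated by a function depending only on $Y$ and $B$. There are at most $\mathfrak u$ such functions.

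**Proof of (1).** Apply Lemma 3 to $\{A_{x,r}:x\in G,\ r<2\}$. For any $h$ there are three infinite sets $Z$ whose sets $Z[h]$ are pairwise disjoint. So (ii) would give two almost disjoint sets $A_{x,r}$ and $A_{y,r}$ with the same $r$, contrary to Claim 1.

Thus (i) holds. Claim 3 and Lemma 2(1) show that $G$ is $\mathcal U$-bounded. Since $\mathcal U$ does not depend on $G$, (1) follows.

**Proof of (2).** Suppose $(U_n)$ witnesses that $G$ is not Scheepers-bounded. Then for each $b\in\mathcal I$ there is a finite $E\subseteq G$ with $b\le\max_{x\in E}\ell_x$. By Lemma 2(1), $\{\ell_x:x\in G\}$ is large. Since $\mathfrak b\le\mathfrak u$, there is also $H\subseteq G$ of size at most $\mathfrak u$ such that $\{\ell_x:x\in H\}$ is unbounded.

As $\mathfrak u<\mathfrak s$, there is an infinite $Y$ that is almost contained in, or almost disjoint from, each set
$$C_{x,r,B}=\{t:[t,b_B(t)]\cap A_{x,r}\ne\emptyset\}\qquad(x\in H,\ r<3,\ B\in\mathcal B).$$
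Call $r$ *good* if for every $B\in\mathcal B$ there is $x\in H$ with $Y\cap C_{x,r,B}$ finite. For such $x$, the set $A_{x,r}\cap Y[b_B]$ is finite. By Claim 1, no $A_{y,r}$ with $y\in G$ is then almost contained in $Y[b_B]$. So, by Lemma 2(4), a good $r$ satisfies $A_{y,r}^Y\in\mathcal U$ for all $y\in G$. By Claim 3, at most one $r$ is good.

Take two residues that are not good, with witnesses $B$ and $B'$, and put $b=\max\{b_B,b_{B'}\}$. By Claim 2, for each $x\in H$ the interval $[t,b(t)]$ meets $R_x$ for almost all $t\in Y$. Hence $\operatorname{ran}L_x$ meets $[n,b(b_Y(n+1))]$ for almost all $n$. By Lemma 2(2), $\{L_x:x\in H\}$ is bounded. This contradicts the choice of $H$.

**Proof of (3).** Bräuninger and Mildenberger [8] proved that it is consistent to have both a simple $P_{\aleph_1}$-point and a simple $P_{\aleph_2}$-point. These are ultrafilters generated by strictly $\subseteq^*$-decreasing chains of lengths $\omega_1$ and $\omega_2$, respectively. The first gives $\mathfrak u=\aleph_1$ and the second gives $\mathfrak s\ge\aleph_2$. By (2) and [1], all finite powers of abelian Menger-bounded groups are then Menger-bounded.

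A finite-to-one image of a simple $P_\kappa$-point is again a simple $P_\kappa$-point. So these two ultrafilters have no common finite-to-one image, and NCF fails. By [2], there are two Menger-bounded subgroups of $\mathbb R^\omega$ whose product is not Menger-bounded. ∎

## 8. Proof of Theorem D

We combine the use of kernel vectors from [14] with a category argument. Identify $(\mathbb Z^\omega)^k$ with $(\mathbb Z^k)^\omega$, and write $[s]$ for the set of extensions of a finite sequence $s$. Choose positive functions $f_\alpha$, $\alpha<\mathfrak d$, such that every member of $\omega^\omega$ is everywhere below one of them.

We construct increasing subgroups $G_\alpha\le\mathbb Z^\omega$ with $|G_\alpha|\le|\alpha|+\aleph_0$, and open sets
$$O_\alpha=\bigcup_n[s_{\alpha,n}],\qquad s_{\alpha,n}\in(\mathbb Z^k)^{f_\alpha(n)},$$
such that $G_\alpha^k\subseteq O_\beta$ whenever $\beta\le\alpha$. Let $G_0$ be the group of finitely supported sequences, and take unions at limit stages.

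Suppose $G_\alpha$ is given. For each $z\in G_\alpha^k$, the sequences $(s_n)$ with $z\in\bigcup_n[s_n]$ form a dense open subset of $\prod_n(\mathbb Z^k)^{f_\alpha(n)}$. Since $|G_\alpha|<\operatorname{cov}(\mathcal M)$, we can choose $O_\alpha\supseteq G_\alpha^k$.

Next consider the space
$$P_\alpha=\{v\in(\mathbb Z^{k+1})^\omega:\|v(n)\|_\infty>f_\alpha(n)\text{ for all }n\},$$
which is homeomorphic to $\omega^\omega$. For $\beta\le\alpha$, $z\in G_\alpha^k$ and an integer $k\times(k+1)$ matrix $A$, the set
$$\{v\in P_\alpha:z+Av\in O_\beta\}$$
is open. It is also dense. Indeed, any initial segment of a member of $P_\alpha$ can be continued using large integer vectors in $\ker A$. For the resulting $v$, the sequence $Av$ is finitely supported, so $z+Av\in G_\alpha^k\subseteq O_\beta$.

Choose $v_\alpha$ in all of these fewer than $\operatorname{cov}(\mathcal M)$ sets. Let $G_{\alpha+1}$ be generated by $G_\alpha$ and the $k+1$ coordinate sequences of $v_\alpha$. Every element of $G_{\alpha+1}^k$ has the form $z+Av_\alpha$, so $G_{\alpha+1}^k\subseteq O_\beta$ for all $\beta\le\alpha$.

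Let $G=\bigcup_\alpha G_\alpha$. Given neighborhoods $U_n$ of zero in $G^k$, choose $\alpha$ such that $U_n$ contains every element of $G^k$ vanishing below $f_\alpha(n)$. Each $G^k\cap[s_{\alpha,n}]$ lies in one translate of $U_n$, and these sets cover $G^k$. So $G^k$ is Rothberger-bounded.

Finally, let $U_n=\{v\in G^{k+1}:v(n)=0\}$. Given finite sets $E_n\subseteq G^{k+1}$, choose $\alpha$ with $\|a(n)\|_\infty\le f_\alpha(n)$ for all $n$ and all $a\in E_n$. Then $v_\alpha\notin\bigcup_n(E_n+U_n)$. So $G^{k+1}$ is not Menger-bounded. ∎
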